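\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[title]{appendix}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{remar}{Remark}

\newcommand*\circled[1]{\tikz[baseline=(char.base)]{\node[shape=circle,draw,inner sep=1.5pt] (char) {#1};}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfs}[1]{\mathsf{#1}}
\newcommand{\Sst}{\Sigma_{\mathrm{st}}}
\numberwithin{equation}{section}

\title{Inelastic collapse and Alexander's theorem\\ for hard spheres in dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study identical inelastic hard spheres with a fixed restitution coefficient $r$, in dimension $d\geq2$. For three particles we determine exactly the final states of the inelastic collapses. The triangular collapse does not exist. A collapse is possible if and only if $r\leq 7-4\sqrt3$, it has positive probability if and only if $r<9-4\sqrt5$, and almost every collapse is in the Zhou-Kadanoff regime. The motion continues uniquely after the collapse, which gives Alexander's theorem (global well-posedness for almost every initial datum) for three particles and every $r\in\,]0,1[$. For $N$ particles this theorem also holds when $1-r$ is at most of order $N^{-3/2}$, but we show that it is false in general: for sufficiently many discs in the plane and $r$ small, an open set of initial data leads to a triple collision with six different outcomes.
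\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with $N$ identical hard spheres of diameter $1$ in $\R^d$, $d\geq2$. The spheres move freely until two of them meet. A collision preserves the momentum and the tangential part of the relative velocity, and it multiplies the normal part by $-r$, where the restitution coefficient $r\in\,]0,1[$ is fixed.

\medskip\noindent
This is the basic microscopic model of a granular gas. In the elastic case $r=1$, Alexander's theorem \cite{Alex} states that almost every initial datum generates a global trajectory with binary collisions only. It is the starting point of Lanford's derivation of the Boltzmann equation \cite{Lanf}. For $r<1$, infinitely many collisions can occur in finite time. Because of this phenomenon, the \emph{inelastic collapse}, the analogue of Alexander's theorem has remained open, even for three particles \cite{DV1,DV2}. It is known for a different collision law, in which a fixed amount of energy is emitted \cite{DV3}.

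\medskip\noindent
On the line, the collapse of three particles is understood, with the critical value $7-4\sqrt3$ \cite{CGM}. Four particles are studied in \cite{CDKK,DHR,CD}, and bounds on the critical coefficient for $N$ particles are given in \cite{BC}. Collapsed particles stay together on the line, so that any later impact on them is a multiple collision (see \cite[Section 2.1]{CD}).

\medskip\noindent
In higher dimension, where the collapse was observed numerically in \cite{MY}, the particles can separate afterwards, and one may hope for a well-posed dynamics. Zhou and Kadanoff \cite{ZK} considered a central particle colliding alternately with two others, which form a final angle $\theta$ around it. From the fixed points of an approximate dynamics they derived a condition for the existence of the collapse,
\begin{equation}\label{ZK1}
-\cos\theta\geq\frac{4\sqrt r}{1+r},
\end{equation}
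and a condition for its stability,
\begin{equation}\label{ZK2}
-\cos\theta>\frac{2r^{1/3}(1+r^{1/3})}{1+r}.
\end{equation}
The rigorous theory is due to Dolmaire and Vel\'azquez \cite{DV1}. They proved that a collapse of three particles is either of this \emph{nearly-linear} type, or \emph{triangular}, with all three pairs colliding infinitely often. They left open the existence of the second type. Under \eqref{ZK2} they constructed an open set of collapsing data, with a final angle prescribed up to a small error and with nearly equal relative speeds. These collapses are in the \emph{Zhou-Kadanoff regime}, in which the curvature of the spheres is asymptotically negligible. They conjectured that no other regime has positive probability, and proved this in \cite{DV2} for a low energy limit of a formal two-dimensional reduction.

\medskip\noindent
Our main results are as follows. For three particles they hold for every $d\geq2$ and every $r\in\,]0,1[$.
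\begin{itemize}
\item There is no triangular collapse (Proposition \ref{P:triangle}).
\item A state with a non-zero relative velocity is the final state of a collapse if and only if \eqref{ZK2} holds. When both relative velocities vanish, the criterion is \eqref{ZK1} (Theorem \ref{T:final}).
\item Up to a null set, the collapsing data form an open set on which the Zhou-Kadanoff regime holds. This open set is non-empty if and only if $r<9-4\sqrt5$ (Theorem \ref{T:ZK}).
\item At most one collision follows a collapse, and Alexander's theorem holds (Theorem \ref{T:three}).
\end{itemize}
We then turn to the question behind \cite{DV1}, that of an Alexander's theorem for any number of particles, the motion being continued through the collapses.
\begin{itemize}
\item The theorem holds, and there is no collapse at all, if $\big(\frac{1+r}{1-r}\big)^2>\frac{N^3-N}{6}$ (Theorem \ref{T:elastic}).
\item The theorem is \emph{false} if $d=2$, $N$ is large and $r$ is small. There is an open set of data for which three discs end up hitting each other at exactly the same time, and the outcome depends on the order in which the three collisions are performed (Theorem \ref{T:false}).
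\end{itemize}
The reason for the last result is that a collapse turns an open condition on the data into exact equations: many gaps and normal velocities vanish at once. We show that large clusters can collapse as a whole in a stable way (Theorem \ref{T:cluster}), and we choose a cluster that acts as a linkage and synchronizes later collisions. Ballard \cite{Ball} proved that mechanical systems with analytic unilateral constraints are well-posed once an impact law, covering multiple impacts, is prescribed. Our example shows that such an additional law cannot be avoided by discarding a null set of data.

\medskip\noindent
The article is organized as follows. Section 2 defines the dynamics beyond a collapse. Section 3 contains general properties of collapses. Section 4 treats three particles, and Section 5 is devoted to the counterexample. The verification of its geometry is given in the appendix.

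\section{The dynamical system}

\subsection{The model}

Let $x,v\in\R^{dN}$ collect the positions and the velocities. For a pair $e=\{i,j\}$ we set
\[
q_e=x_j-x_i,\qquad W_e=v_j-v_i,\qquad g_e=\tfrac12(|q_e|^2-1),\qquad p_e=q_e\cdot W_e=\nabla g_e(x)\cdot v .
\]
We call $g_e$ the \emph{gap} and $p_e$ the \emph{normal velocity}. The phase space is defined by $g_e\geq0$ for all $e$, and $e$ is a \emph{contact} if $g_e=0$. During a free flight,
\begin{equation}\label{free}
\dot g_e=p_e,\qquad \dot p_e=|W_e|^2\geq0 .
\end{equation}
A contact $e=\{i,j\}$ is \emph{pre-collisional} if its \emph{impact speed} $u=-p_e$ is positive. Its collision is given by
\begin{equation}\label{law}
v'=v+\kappa u\,\nabla g_e(x),\qquad \kappa=\frac{1+r}{2}.
\end{equation}
It decreases $|v|$, and for $k\notin e$ it gives
\begin{equation}\label{kick}
p_e'=ru,\qquad p_{\{i,k\}}'=p_{\{i,k\}}+\kappa u\,(x_j-x_i)\cdot(x_k-x_i).
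\end{equation}

\subsection{Trajectories and the problem of well-posedness}

\begin{defin}[Trajectories]
A \emph{trajectory} is obtained from an initial datum by transfinite recursion, with the following rules.
\begin{itemize}
\item[(a)] If some pairs are pre-collisional, one of them collides.
\item[(b)] Otherwise the particles move freely until a pair is pre-collisional, possibly forever.
\item[(c)] At a limit of steps performed in bounded time, one restarts from the limiting state.
\end{itemize}
A trajectory is \emph{binary} if no particle takes part in two collisions at the same time. We say that \emph{Alexander's theorem holds} if almost every datum has a unique trajectory $t\mapsto x(t)$, and this trajectory is binary.
\end{defin}

\noindent
Rule (c) is the continuation principle proposed in \cite{ZK,DV1}. It is justified by the virial argument that is classical for elastic spheres \cite{Illn}.

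\begin{lemma}[Summability of the impact speeds]\label{L:sum}
On a bounded time interval the sum of the impact speeds is finite. The limits in rule (c) exist, and every trajectory is defined for all $t\geq0$.
\end{lemma}

\begin{proof}
Since $|v|$ does not increase, $x\cdot v$ is bounded on bounded time intervals. This quantity is non-decreasing during free flights, and it increases by $\kappa u$ at each collision. Hence $\sum u<\infty$, and $v$ has bounded variation by \eqref{law}. In particular only countably many steps fit in a bounded interval, so the recursion leaves every such interval.
\end{proof}

\noindent
We call a datum \emph{regular} if it has no contact and if, before the first use of rule (c), there are never two contacts at once, nor a contact with $p_e=0$.

\begin{lemma}[Regular data]\label{L:regular}
Almost every datum is regular. Near a regular datum, the state just after the $n$-th collision is an analytic submersion with values in a hypersurface $\{g_e=0\}$.
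\end{lemma}

\begin{proof}
Consider a piece of trajectory with finitely many collisions, each occurring at a single contact. These collisions are transversal, and \eqref{law} is invertible because $r>0$. So the flow is locally an analytic diffeomorphism, which gives the second statement. For a non-regular datum without contact, such a piece ends on one of the manifolds $\{g_e=g_{e'}=0\}$ or $\{g_e=p_e=0\}$, which have codimension two. The corresponding pairs (datum, time) lie in countably many manifolds of dimension $2dN-1$, whose projections to the phase space are null.
\end{proof}

\section{General properties of the inelastic collapse}

\begin{defin}[Inelastic collapse]
A trajectory \emph{collapses} at time $\tau^*$ if it has infinitely many collisions, and the times $t_1\leq t_2\leq\dots$ of the first ones converge to $\tau^*<\infty$.
\end{defin}

\noindent
By Lemma \ref{L:sum}, the impact speeds $u_n$ tend to zero and the state has a limit $(x^*,v^*)$. Every pair that occurs infinitely often in this sequence of collisions therefore satisfies
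\begin{equation}\label{limit}
g_e(x^*)=0,\qquad p_e(x^*,v^*)=0 .
\end{equation}
We will freely discard finitely many collisions, so that only such pairs occur.

\subsection{Absence of collapse for nearly elastic particles}

\begin{theor}[Alexander's theorem for nearly elastic particles]\label{T:elastic}
If $\big(\frac{1+r}{1-r}\big)^2>\frac{N^3-N}{6}$, then no trajectory collapses, and Alexander's theorem holds.
\end{theor}

\begin{proof}
Consider a collapse. In the graph of the pairs that collide infinitely often, keep one connected component, with $2\leq m\leq N$ particles, and forget the other particles. Let $z_n$ be the value of $v-v^*$ before the $n$-th collision, and let $e$ be the colliding pair. By \eqref{limit},
\[
h_n:=-q_e(t_n)\cdot W_e^*=\int_{t_n}^{\tau^*}W_e\cdot W_e^*\,dt\geq0
\]
for large $n$. Since $\nabla g_e\cdot z_n=-u_n+h_n$ and $|\nabla g_e|^2=2$, we get
\[
|z_n|^2-|z_{n+1}|^2=\kappa u_n\big((1-r)u_n-2h_n\big)\leq\kappa(1-r)u_n^2 .
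\]
We divide by $|z_n|+|z_{n+1}|\geq|z_{n+1}-z_n|=\sqrt2\,\kappa u_n$ and sum, to find $|z_n|\leq\frac{1-r}{\sqrt2}\sum_{k\geq n}u_k$. On the other hand, \eqref{law} gives $-x^*\cdot z_n=(\kappa+o(1))\sum_{k\geq n}u_k$. With the origin at the barycenter of $x^*$, it follows that
\[
\Big(\frac{1+r}{1-r}\Big)^2\leq2|x^*|^2=\frac2m\sum_{i<j}|x_i^*-x_j^*|^2\leq\frac2m\sum_{i<j}(j-i)^2=\frac{m^3-m}{6}.
\]
For the last inequality, number the particles so that the first $j$ are connected, for every $j$. The distances from the $j$-th to the preceding ones, once sorted, are then at most $1,2,\dots,j-1$. This contradicts the assumption, and Lemma \ref{L:regular} concludes the proof.
\end{proof}

\subsection{Absence of triangular collapse}

\begin{propo}[Order of the collisions]\label{P:triangle}
In a collapse of three particles, up to relabelling, the collisions eventually alternate between the pairs \circled{0}-\circled{1} and \circled{0}-\circled{2}.
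\end{propo}

\begin{proof}
Suppose that the three pairs collide infinitely often. By \eqref{limit} the triangle of the centers tends to an equilateral one, so it is eventually acute. From then on each $p_e$ is non-decreasing, by \eqref{free} and \eqref{kick}. As $p_e>0$ after a collision of $e$, each pair collides at most once more, which is absurd. Finally, \eqref{free} prevents a pair from colliding twice in a row.
\end{proof}

\section{Three particles: the nearly-linear collapse}

In this section $N=3$ and, as in \cite{DV1}, the collision times of a collapse are distinct: $\tau_n=t_{n+1}-t_n>0$. We write $q_i,W_i,g_i,p_i$ for the quantities attached to the pair \circled{0}-\circled{$i$}. By \eqref{limit}, the \emph{final state} $\lim(q_1,q_2,W_1,W_2)$ belongs to
\[
\Sigma=\big\{z=(\omega_1,\omega_2,V_1,V_2)\ :\ |\omega_i|=1,\ V_i\cdot\omega_i=0\big\}.
\]
On $\Sigma$ we set $\cos\theta=\omega_1\cdot\omega_2$ and $\alpha=-\kappa\cos\theta<1$. Condition \eqref{ZK1} reads $\alpha\geq2\sqrt r$. When it holds, the polynomial $X^2-\alpha X+r$ has two roots $0<\mu\leq\sqrt r\leq\lambda<1$. Condition \eqref{ZK2} reads $\alpha>r^{1/3}+r^{2/3}$, that is $\lambda^3>r$. It defines an open subset $\Sst$ of $\Sigma$.

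\subsection{Necessary conditions on the final state}

On $]t_n,t_{n+1}[$, let $a_n$ be the value of $|W_e|^2$ for the pair that collided at $t_n$, and $b_n$ its value for the pair that will collide at $t_{n+1}$. Let $\alpha_n=-\kappa\,q_1(t_n)\cdot q_2(t_n)$, so that $\alpha_n\to\alpha$. We follow one pair from $t_n$ to $t_{n+2}$. Its normal velocity goes from $ru_n$ to $-u_{n+2}$, and its gap at $t_{n+1}$ can be computed from both ends. Thus \eqref{free} and \eqref{kick} give
\begin{align}
\alpha_{n+1}u_{n+1}&=ru_n+u_{n+2}+a_n\tau_n+b_{n+1}\tau_{n+1},\label{V}\\
\tau_n\big(ru_n+\tfrac12a_n\tau_n\big)&=\tau_{n+1}\big(u_{n+2}+\tfrac12b_{n+1}\tau_{n+1}\big).\label{G}
\end{align}
These identities are exact versions of the equations of \cite[Section V]{ZK}.

\begin{propo}[Necessity of the conditions of Zhou and Kadanoff]\label{P:necessary}
The final state of a collapse satisfies \eqref{ZK1}. If $(V_1,V_2)\neq(0,0)$, it satisfies \eqref{ZK2}.
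\end{propo}

\begin{proof}
Let $\rho_n=u_{n+1}/u_n$ and $s_n=\tau_n/u_n$. By \eqref{V},
\begin{equation}\label{ratio}
0<\rho_{n+1}\leq\alpha_{n+1}-\frac{r+a_ns_n}{\rho_n}.
\end{equation}
Hence $r<\rho_n<1$ for large $n$, and $\bar\rho=\limsup\rho_n$ satisfies $\bar\rho+r/\bar\rho\leq\alpha$. This proves $\alpha\geq2\sqrt r$ and $\bar\rho\leq\lambda<1$.

Assume now that $(V_1,V_2)\neq(0,0)$. Then $a_n+b_n$ has a positive limit, while \eqref{V} gives $(a_n+b_n)\tau_n\leq2u_n$. So $s_n$ is bounded. It follows that $\tau^*-t_n=O(u_n)$ and $\alpha_n=\alpha+O(u_n)$. Also $a_n=b_{n+1}+O(u_n)$ by \eqref{law}. If $\tau_{n+1}\leq\tau_n$, then \eqref{G} yields $\tau_{n+1}u_{n+2}\geq r\tau_nu_n(1-O(u_n))$. In all cases,
\begin{equation}\label{growth}
\frac{s_{n+1}}{s_n}\geq\frac{1-O(u_n)}{\rho_n}\,\min\Big(1,\frac{r}{\rho_n\rho_{n+1}}\Big).
\end{equation}
Since $r\leq\lambda^2$, the lower limit of the right-hand side is at least $r/\lambda^3$. As $s_n$ is bounded, $\lambda^3\geq r$.

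It remains to exclude $\lambda^3=r$. In that case the increasing concave function $\rho\mapsto\alpha-r/\rho$ has slope $\lambda$ at its fixed point $\lambda$. By \eqref{ratio},
\[
(\rho_{n+1}-\lambda)_+\leq\lambda(\rho_n-\lambda)_++O(u_n),
\]
so $(\rho_n-\lambda)_+$ is summable. Now \eqref{growth} gives $s_{n+1}/s_n\geq(1-\epsilon_n)\lambda/\rho_n\geq1-\epsilon_n'$, with summable $\epsilon_n,\epsilon_n'\geq0$. Hence $\inf s_n>0$. Along one parity of $n$, $a_n$ has a positive limit, and \eqref{ratio} gives $\rho_{n+1}\leq\lambda-c$ with $c>0$ fixed. Every second ratio $s_{n+1}/s_n$ then exceeds a constant larger than $1$. Thus $s_n\to\infty$, a contradiction.
\end{proof}

\subsection{The one-collision mapping near the collapse}

Consider the state just after a collision, up to Galilean changes of frame. We use the index $s$ for the pair that has just collided, and $c$ for the pair that collides next. We set
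\[
\eta=-p_c>0,\qquad\varphi=p_s/\eta,\qquad\psi=g_c/\eta^2 .
\]
To leading order, $\varphi$ and $\psi$ are the variables of the formal reduction of \cite{DV2}. We complete them into exact coordinates $(z,\eta,\varphi,\psi)$, with $z=(\omega_s,\omega_c,V_s,V_c)\in\Sigma$, by writing
\[
q_s=\omega_s,\qquad W_s=V_s+\eta\varphi\,\omega_s,\qquad q_c=\sqrt{1+2\eta^2\psi}\;\omega_c,\qquad W_c=V_c-\frac{\eta\,\omega_c}{\sqrt{1+2\eta^2\psi}} .
\]
Let $a=|W_s|^2$ and $b=|W_c|^2$. The Zhou-Kadanoff parameter of \cite{DV1} is $\zeta=2b\psi$, and the \emph{Zhou-Kadanoff regime} means that $\zeta_n\to0$. By \eqref{free}, the next collision has impact speed $\eta U$ and occurs after the time $\eta T$, where
\[
U=\sqrt{1-2b\psi},\qquad T=\frac{2\psi}{1+U}.
\]
Let $\alpha'=-\kappa(q_s+\eta TW_s)\cdot(q_c+\eta TW_c)$. By \eqref{free} and \eqref{kick}, the one-collision mapping $\Psi$ is given by
\begin{equation}\label{Psi}
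\eta'=D\eta,\quad\varphi'=\frac{rU}{D},\quad\psi'=H\psi,\qquad\text{where}\quad D=\alpha'U-\varphi-aT,\quad H=\frac{2\varphi+aT}{(1+U)D^2}.
\end{equation}
It is analytic on $\{2b\psi<1,\ D>0\}$ for $|\eta|$ small, including across $\eta=0$ and $\psi=0$. At $\eta=0$ we have $\alpha'=\alpha(z)$, and $z'$ is $z$ with its two indices exchanged. At $\eta=\psi=0$,
\begin{equation}\label{flat}
\varphi'=\frac{r}{\alpha-\varphi},\qquad H=\frac{\varphi}{(\alpha-\varphi)^2}.
\end{equation}
So $\mathcal N=\{(z,0,\mu(z),0):z\in\Sst\}$ consists of fixed points of $\Psi^2$.

\begin{propo}[The stable collapses]\label{P:stable}
There is an open neighbourhood $\mathcal W$ of $\mathcal N$ such that every point of $\mathcal W^+=\mathcal W\cap\{\eta>0,\psi>0\}$ generates a collapse. The final state is an analytic submersion from $\mathcal W^+$ onto $\Sst$. With $\lambda$ evaluated at the final state, there are $C_1,C_2>0$ such that
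\begin{equation}\label{rates}
u_n\sim C_1\lambda^n,\qquad\tau_n\sim C_2(r/\lambda^2)^n,\qquad\zeta_n=O\big((r/\lambda^3)^n\big).
\end{equation}
\end{propo}

\begin{proof}
Let $\xi=(\eta,\varphi-\mu(z),\psi)$. In a local chart, $\Psi^2(z,\xi)=(z+O(|\xi|),L(z)\xi+O(|\xi|^2))$. By \eqref{Psi}, the eigenvalues of $L(z)$ are the squares of $\lambda$, $r/\lambda^2$ and $r/\lambda^3$. These are the multipliers found in \cite{ZK}, and they lie in $]0,1[$. In a suitable norm, $\xi$ is therefore contracted on a complex neighbourhood of each point of $\mathcal N$. On a smaller neighbourhood the iterates of $\Psi^2$ converge uniformly and geometrically. Their limit $(\Lambda(z,\xi),0)$ is holomorphic, and $\Lambda(z,0)=z$. So $\Lambda$ is a submersion near $\mathcal N$. By the implicit function theorem, for each $z^*\in\Sst$ and every small $\xi$, the equation $\Lambda(z,\xi)=z^*$ has a solution near $z^*$.

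If $\eta,\psi>0$, these signs persist. The angle at \circled{0} stays obtuse, so \circled{1} and \circled{2} do not meet, and the orbit is a trajectory of the particles. Finally $D_n\to\lambda$ and $H_n\to r/\lambda^3$ geometrically, which gives \eqref{rates} and $\sum\tau_n<\infty$.
\end{proof}

\subsection{Characterization of the final states}

\begin{theor}[Final states of the collapse of three particles]\label{T:final}
Let $d\geq2$ and $r\in\,]0,1[$. A point $(\omega_1,\omega_2,V_1,V_2)\in\Sigma$ is the final state of a collapse if and only if either \eqref{ZK2} holds, or $V_1=V_2=0$ and \eqref{ZK1} holds. In particular, a collapse exists if and only if $r\leq7-4\sqrt3$.
\end{theor}

\begin{proof}
The inequality $4\sqrt r\leq1+r$ is equivalent to $r\leq7-4\sqrt3$. By Propositions \ref{P:necessary} and \ref{P:stable}, it remains to reach $(\omega_1,\omega_2,0,0)$ when $\alpha\geq2\sqrt r$.

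Multiplying all the velocities by a positive constant only rescales time. We may therefore describe the state after a collision \circled{0}-\circled{1} by the gap $g=g_2$ and by $\xi=(q_1,q_2/|q_2|,W/|W|)$, where $W=(W_1,W_2)$. Let $\Phi$ be the mapping given by the next two collisions. It is analytic near the points of $\{g=0\}$ at which both impact speeds are positive.

On $\{g=0\}$, $\Phi$ fixes the positions and is induced by a linear map $A$ acting on $W$. This map fixes the tangential velocities. It sends $(p_1,p_2)=(r\bar u_0,-\bar u_1)$ to $(r\bar u_2,-\bar u_3)$, where $\bar u_{n+2}=\alpha\bar u_{n+1}-r\bar u_n$. Its eigenvalues are thus $1$, $\lambda^2$ and $\mu^2$. We take
\[
\bar u_n=\lambda^n\ \text{ if }\mu<\lambda,\qquad\bar u_n=(n+1)\lambda^n\ \text{ if }\mu=\lambda,
\]
and we choose the corresponding $W$ in the invariant plane on which $A^k\to0$. This gives an orbit $(\bar\xi_k,0)$ of $\Phi$ that converges to a fixed point. At this point the eigenvalues of $D\Phi$ along $\{g=0\}$ are $1$, $\lambda^{-2}$ and $\mu^2/\lambda^2$. To first order in $g$, the $n$-th collision multiplies the gap by $r\bar u_n/\bar u_{n+1}\to\mu$. So the remaining eigenvalue is $\mu^2$, which is smaller than all the others.

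Fix $\lambda^2/\mu^2<L<K<\mu^{-2}$. We use a norm in which the restriction of $\Phi^{-1}$ to $\{g=0\}$ is $L$-Lipschitz near the fixed point. There $\Phi^{-1}$ multiplies $g$ by at least $K$. After a shift of the index, all the $\bar\xi_k$ are very close to the fixed point. Given $m$, iterate $\Phi^{-1}$ from $(\xi_m,g_m)=(\bar\xi_m,\gamma)$, with $\gamma>0$. As long as the gaps are at most a small $\epsilon$,
\[
|\xi_k-\bar\xi_k|\leq C\sum_{j=k+1}^mL^{j-k-1}g_j\leq C'g_k ,
\]
so the iteration stays near the fixed point. By continuity we can choose $\gamma$ such that $g_0=\epsilon$. Letting $m\to\infty$ along a subsequence, we obtain a forward orbit with $0<g_k\leq\epsilon K^{-k}$ and $|\xi_k-\bar\xi_k|\leq C'\epsilon K^{-k}$.

The angle at \circled{0} stays obtuse, so this orbit is a trajectory of the particles. The errors $|\xi_k-\bar\xi_k|+g_k$ are summable. Hence, after $n$ collisions and up to factors bounded above and below, $|W|$ and the impact speed equal $\bar u_n$, the gap equals $r^n/\bar u_n$, and $\tau_n$ equals $r^n/(\bar u_n\bar u_{n+1})$. The last quantity is $O((\mu/\lambda)^n)$ if $\mu<\lambda$, and $O(n^{-2})$ if $\mu=\lambda$. In both cases the trajectory collapses, with the required final state.
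\end{proof}

\subsection{The Zhou-Kadanoff regime holds almost surely}

\begin{theor}[Structure of the set of collapsing data]\label{T:ZK}
Let $d\geq2$ and $r\in\,]0,1[$. The collapsing data of three particles form the union of a null set and of an open set $\mathcal O$. On $\mathcal O$ the asymptotics \eqref{rates} hold, and the final state is an analytic submersion onto $\Sst$. Consequently:
\begin{itemize}
\item the collapsing data have positive measure if and only if $r<9-4\sqrt5$,
\item for almost every collapsing datum the Zhou-Kadanoff regime holds, $V_1\neq0$ and $V_2\neq0$.
\end{itemize}
\end{theor}

\begin{proof}
Let $\mathcal O$ be the set of regular data whose trajectory enters $\mathcal W^+$ after finitely many collisions, for some labelling. By Lemma \ref{L:regular} and Proposition \ref{P:stable}, it is open and has the stated properties. The two consequences will follow, since $\{V_i=0\}$ is null in $\Sigma$, and since $\Sst\neq\emptyset$ exactly when $1-3r^{1/3}+r^{2/3}>0$, that is $r<9-4\sqrt5$.

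We must show that the regular collapsing data outside $\mathcal O$ form a null set. If $V_1=V_2=0$, the angular momentum in the frame of the center of mass vanishes. This quantity is conserved, so these data lie in a proper algebraic subset. Assume from now on that $(V_1,V_2)\neq(0,0)$. Then the final state is in $\Sst$, and we saw that $\tau_n/u_n$ is bounded.

\medskip\noindent
\emph{Step 1: $\psi_n$ stays away from zero.} We have $\eta_n=u_{n+1}+b_n\tau_n$, so \eqref{V} gives $ru_n\leq u_{n+1}\leq\eta_n\leq u_n$ for large $n$. Therefore $\eta_n\to0$, $\psi_n\leq\tau_n/\eta_n$ is bounded, and
\begin{equation}\label{box}
r\leq\varphi_n\leq1,\qquad U_n\geq r,\qquad D_n\geq r^2 .
\end{equation}
In particular $H_n\geq r$. Suppose that $\liminf\psi_n=0$. Along a subsequence we then have $\psi_{n+1}\leq\psi_n$ and $\psi_{n+1}\to0$. So the orbit has a limit point $(z,0,\varphi,0)$ at which $H\leq1$. In \eqref{flat}, $H$ increases with $\varphi\in\,]0,\alpha[$, and it equals $\lambda/\mu^2>1$ at $\varphi=\lambda$. Hence $\varphi<\lambda$, and the iterates of $\varphi$ under \eqref{flat} converge to $\mu$. The set of limit points is closed and forward invariant, so it meets $\mathcal N$. The datum is then in $\mathcal O$, which we have excluded.

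\medskip\noindent
\emph{Step 2: monotonicity.} For an integer $k\geq1$, let $B_k$ be the set of the points whose whole forward orbit satisfies \eqref{box} and
\[
1/k\leq\psi_n\leq k,\qquad1/k\leq a_n+b_n\leq k,\qquad0<\eta_n\leq\epsilon_k ,
\]
where $\epsilon_k>0$ will be chosen small. By Step 1 our trajectories enter some $B_k$. By Lemma \ref{L:regular}, it suffices to prove that $B_k$ is null.

Let $\mathcal K$ be the compact set of the points that satisfy the same inequalities, but with $\eta=0$. On $\mathcal K$ we have $\partial_\psi U=-b/U$ and $\partial_\psi T=1/U$. Hence
\[
\partial_\varphi D=-1,\qquad\partial_\psi D=-\frac{a+\alpha b}{U}<0,\qquad\partial_\psi\frac{D}{U}=-\frac{a}{U^2}-\frac{(\varphi+aT)b}{U^3}<0 .
\]
By \eqref{Psi}, both $\varphi'$ and $H$ have positive derivatives with respect to $\varphi$ and $\psi$. With $\ell=\log\psi$, there is thus $c>0$ such that, near $\mathcal K$,
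\begin{equation}\label{mono}
\partial_\varphi\varphi'\geq c,\qquad\partial_\ell\varphi'\geq c,\qquad\partial_\varphi\ell'\geq c,\qquad\partial_\ell\ell'\geq1+c,\qquad D\leq1-c .
\end{equation}

\medskip\noindent
\emph{Step 3: an invariant cone.} Suppose that two points of $B_k$ differ only in $\psi$. Let $\Delta$ denote the difference between their orbits, with $\Delta\ell>0$ initially. Since $\sum\eta_n=O(\epsilon_k)$, we always have $\Delta z=O(\epsilon_k)$. Assume that $\Delta\varphi\geq0$ and $\Delta\ell>0$ at some step. We join the two points by first lowering $(\varphi,\ell)$ along a segment, and then changing $(z,\eta)$. This path stays near $\mathcal K$, because at $\eta=0$ the functions $U$ and $D$ are non-increasing in $\varphi$ and $\psi$. Recall that $\eta'=D\eta$ and that, up to the exchange of the indices, $z'-z$ is $\eta$ times a smooth function. Therefore
\[
|\Delta z'|\leq|\Delta z|+C_0|\Delta\eta|+C_0\epsilon_k\|\Delta\|,\qquad|\Delta\eta'|\leq(1-c)|\Delta\eta|+C_0\epsilon_k\|\Delta\|,
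\]
where $\|\Delta\|$ is the distance between the two points. Set $\delta=|\Delta z|+(C_0/c)|\Delta\eta|$. With \eqref{mono}, and a constant $C$ independent of $\epsilon_k$, we obtain
\[
\Delta\varphi'\geq c\Delta\ell-C\delta,\qquad\Delta\ell'\geq(1+c)\Delta\ell+c\Delta\varphi-C\delta,\qquad\delta'\leq\delta+C\epsilon_k(\delta+\Delta\varphi+\Delta\ell).
\]
For $\epsilon_k$ small, the conditions $\Delta\varphi\geq0$ and $\Delta\ell\geq(2C/c)\delta$ are thus preserved, and they imply $\Delta\ell'\geq(1+c/2)\Delta\ell$. They hold initially, so $\Delta\ell\to\infty$. This contradicts $|\ell|\leq\log k$. Each line in the direction $\psi$ therefore meets the Borel set $B_k$ at most once, and $B_k$ is null by Fubini's theorem.
\end{proof}

\subsection{Continuation after the collapse}

The final states form a null set, so an almost everywhere statement cannot be applied to them. Instead, we follow all of them explicitly.

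\begin{theor}[Alexander's theorem for three particles]\label{T:three}
Let $d\geq2$ and $r\in\,]0,1[$. After any collapse of three particles there is at most one collision, and the third particle touches neither of the colliding ones. Consequently, almost every datum has a unique trajectory, which is global and binary, and whose collision times have at most one finite accumulation point.
\end{theor}

\begin{proof}
We measure time from the collapse. The free flight is $q_i=\omega_i+tV_i$, with $p_i=t|V_i|^2\geq0$. So the next collision, if there is one, is of type \circled{1}-\circled{2}. Let $t>0$ be its time, $u$ its impact speed, and $n=q_2-q_1$, a unit vector.

If $V_1=0$, then $n\cdot\omega_2=1-\cos\theta$, which exceeds $1$ by \eqref{ZK1}. This is impossible. So $V_1\neq0$ and $|q_1|>1$, and the same holds for the index $2$. Next,
\[
tu=-t\,n\cdot(V_2-V_1)=n\cdot(\omega_2-\omega_1)-1\leq-n\cdot\omega_1 ,
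\]
whence $n\cdot q_1\leq t(|V_1|-u)$. By \eqref{kick}, after the collision,
\[
p_1'=t|V_1|^2-\kappa u\,n\cdot q_1\geq t\big(|V_1|^2-\kappa u(|V_1|-u)\big)\geq\tfrac34t|V_1|^2>0 .
\]
By symmetry $p_2'>0$. All three normal velocities are now positive, and \eqref{free} excludes any further collision. The last statement follows for every regular datum, and we conclude with Lemma \ref{L:regular}.
\end{proof}

\section{Many particles: the failure of Alexander's theorem}

\subsection{Stable collapse of a whole cluster}

We will compress a finite cluster by means of long straight chains, which act as heavy pistons. In this subsection the dimension is arbitrary.

\begin{defin}[Simply stressed packing]
Consider an infinite family of non-overlapping balls, made of a finite part and finitely many \emph{rays}. A ray is a sequence of balls with centers $\xi+s\nu$, $s=0,1,2,\dots$, where $|\nu|=1$, each of which touches exactly two balls, centered at $\xi+(s\pm1)\nu$. A \emph{stress} is a real function $\sigma$ on the contacts such that $\sum_j\sigma_{\{i,j\}}(x_i-x_j)=0$ for every ball $i$. The packing is \emph{simply stressed} if its stresses are the multiples of a single stress $\sigma$, which is positive on every contact. Its \emph{truncation at length $M$} is obtained by deleting the balls with $s>M$.
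\end{defin}

\begin{theor}[Stable collapse of a cluster]\label{T:cluster}
Let $\bar x$ be the truncation of a simply stressed packing at a sufficiently large length $M$, and let $E$ be its set of contacts. There is $r_0>0$ with the following property. Let $0<r<r_0$, let $\epsilon>0$, and let $\bar v$ satisfy $p_e(\bar x,\bar v)=0$ for all $e\in E$. Then there is a non-empty open set of data, all of whose trajectories reach before time $\epsilon$ a state that is $\epsilon$-close to $(\bar x,\bar v)$ and satisfies
\[
g_e=p_e=0\qquad\text{for all }e\in E .
\]
\end{theor}

\noindent
The proof uses no information on the order of the collisions. In particular, parts of the cluster may collapse earlier. Constants $C$ depend only on the infinite packing, and constants $C_M$ also on $M$.

\subsubsection{Notations}

The \emph{inner} balls are those of the finite part and those with $s=0$. A contact between two inner balls is \emph{inner}. We denote by $(j,s)$ the contact between the balls $s-1$ and $s$ of the $j$-th ray. It is \emph{outer} if $1\leq s\leq M$. Let $E_1$ consist of the inner contacts and of the contacts $(j,1)$. For $e\in E_1$, let $n_e$ be the component of $\nabla g_e(\bar x)$ on the inner balls. The linear relations between the $n_e$ correspond to the stresses. Up to a factor, the only one is $\sum\sigma_en_e=0$.

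The vectors $\nabla g_e(\bar x)$, $e\in E$, are independent, because a relation between them extends by zero to a stress. To a state $(x,v)$ we can thus associate a unique vector
\[
w=-\sum_{e\in E}c_e\nabla g_e(\bar x)\qquad\text{such that}\qquad\nabla g_e(\bar x)\cdot w=p_e(x,v)\quad\text{for all }e\in E .
\]
One may think of $c_e$ as the impulse that the contact $e$ has still to transmit. Let $y=-\sum_{E_1}c_en_e$ be the component of $w$ on the inner balls. We fix an inner contact $e_0$ and set $f=c_{e_0}/\sigma_{e_0}$. The quantities $c_e$, $p_e$, $y$ and $f$ are linear functions of $w$. With $c_{j,M+1}=0$, they satisfy
\begin{gather}
|c_e-\sigma_ef|\leq C|y|\quad(e\in E_1),\qquad n_e\cdot y=p_e\quad(e\text{ inner}),\qquad n_{j,1}\cdot y=c_{j,0}-c_{j,1},\label{inner}\\
p_{j,s}=c_{j,s-1}-2c_{j,s}+c_{j,s+1}\quad(1\leq s\leq M),\qquad\sum_{e\in E}\sigma_ep_e=-\sum_j\sigma_{j,M}\,c_{j,M}.\label{outer}
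\end{gather}
For $r=0$ and $x=\bar x$, a collision of $e$ acts on $w$ as the orthogonal projection $\Pi_e$ onto the half-space $\{p_e\geq0\}$. If $p_e<0$, it lowers $c_e$ by $|p_e|/2$ and leaves the other coefficients unchanged. We call $w$ \emph{admissible} if
\[
f>0,\qquad|y|\leq M^{-3/4}f,\qquad p_e\leq M^{-8}f\quad\text{for every outer }e .
\]

\subsubsection{Products of projections}

The first lemma says that the inner balls cannot stay agitated while they transmit a large impulse. It is related to the boundedness of products of affine projections \cite{Mesh}.

\begin{lemma}\label{L:cooling}
There is a constant $A$ such that the following holds for every $R>0$. Let $y(\vartheta)$, $\vartheta\geq0$, be a polygonal path in the span of the $n_e$, with $\dot y\in\{n_e:e\in E_1\}$ almost everywhere. If $|y(0)|\leq R$ and $y\cdot\dot y\leq R/A$, then $|y|\leq2R$ everywhere, and $|y(\vartheta)|\leq R/16$ for $\vartheta\geq AR$.
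\end{lemma}

\begin{proof}
We claim that, for some $\epsilon\in\,]0,1[$, the conditions $|y(0)|\leq1$ and $y\cdot\dot y\leq\epsilon$ on $[0,1]$ imply $|y(1)|\leq1-\epsilon$. Otherwise take counterexamples with $\epsilon\to0$. Along a subsequence the paths converge uniformly, and the indicator functions of the sets where $n_e$ is used converge weakly. In the limit,
\[
\dot y=\sum\chi_en_e,\qquad\chi_e\geq0,\qquad\sum\chi_e=1,\qquad\chi_e\,n_e\cdot y\leq0,\qquad|y(0)|\leq1\leq|y(1)| .
\]
So $|y|\equiv1$, and $\chi_e\,n_e\cdot y=0$ almost everywhere. A Lipschitz function has zero derivative almost everywhere on its zero set, hence $\chi_e\,n_e\cdot\dot y=0$. Summing over $e$ gives $\dot y=0$. Thus $(\chi_e)$ is a positive multiple of $\sigma$, and $y$ is orthogonal to every $n_e$. This forces $y=0$, which is absurd.

Now set $R_0=R$ and $R_{i+1}=\max((1-\epsilon)R_i,R/32)$, and cut the parameter range into successive intervals of lengths $R_i$. If $A\geq32/\epsilon$, the rescaled claim shows that $|y|\leq R_i$ at the start of the $i$-th interval. On this interval $|y|^2\leq(1+2\epsilon)R_i^2\leq4R_i^2$. Finally, $R_i=R/32$ after a number of steps that depends only on $\epsilon$.
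\end{proof}

\begin{lemma}\label{L:ideal}
Let $M$ be large. Start from an admissible vector with $f=1$, and apply finitely many projections $\Pi_e$, in any order. As long as $f\geq M^{-5}$, the following properties hold.
\begin{itemize}
\item[(i)] $|y|\leq4M^{-3/4}f$, and $|y|\leq\frac12M^{-3/4}f$ once $f\leq\frac12$.
\item[(ii)] $f/(CM)\leq c_e\leq CM^{1/4}f$ for all $e\in E$.
\item[(iii)] Once $f\leq M^{-2}$, every outer contact $e$ has been used and satisfies $p_e\leq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We perform each projection continuously, lowering $c_e$ at unit speed while $p_e<0$. By \eqref{outer}, an outer $p_e$ can increase only under its own projection, which brings it to $0$. So the inequality $p_e\leq M^{-8}$ persists, and $s\mapsto c_{j,s}+\frac12M^{-8}s(M+1-s)$ is concave on $\{0,\dots,M+1\}$. For $1\leq s\leq M$ this gives
\begin{equation}\label{concave}
(M+1-s)\Big(\frac{c_{j,0}}{M+1}-\frac{s}{2M^8}\Big)\leq c_{j,s}\leq c_{j,0}+M|c_{j,1}-c_{j,0}|+M^{-6}.
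\end{equation}
In particular $c_{j,0}-c_{j,1}\leq c_{j,0}/(M+1)+M^{-7}$.

Consider a stage during which $f$ decreases from $F\geq M^{-5}$ to $F/2$. Suppose that initially $|y|\leq R$, where $\frac18M^{-3/4}F\leq R\leq M^{-3/4}F$. By \eqref{inner} we have $c_{j,0}\leq CF$ initially, and hence throughout. Only the projections with $e\in E_1$ move $y$, and during them $y\cdot\dot y=n_e\cdot y\leq CF/M\leq R/A$. Their total duration over the complete stage is at least $\sigma_{e_0}F/2\geq AR$. By Lemma \ref{L:cooling}, $|y|\leq2R$ during the stage, and $|y|\leq R/16$ at its end. Taking $R=M^{-3/4}$ for the first stage and $R=\frac18M^{-3/4}F$ for the later ones, we obtain (i).

Property (ii) follows from (i), \eqref{inner} and \eqref{concave}. When $f\leq M^{-2}$, it shows that $c_e\leq CM^{-7/4}$, whereas initially $c_e\geq1/(CM)$. So every $c_e$ has been lowered, and (iii) follows from the first paragraph.
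\end{proof}

\subsubsection{Proof of Theorem \ref{T:cluster}}

Let $S=\sum_{e\in E}\sigma_eg_e\geq0$. We fix $M$ large, and then $\gamma>0$ small in terms of $M$. Next we choose $r_0$ and $\varrho$ small in terms of $M$ and $\gamma$. Finally we choose $\delta$ small in terms of all these and of $|\bar v|$.

Consider a state of a trajectory, taken as the origin of time, with $|v|\leq|\bar v|+1$, with $w=w_0$ admissible, and with $S_0\leq\delta f_0^2$. Let $T=M^6S_0/f_0$, and assume that $|x-\bar x|\leq\varrho$ on $[0,T]$, so that only pairs of $E$ can collide. We claim that, just after some collision occurring no later than $T$,
\begin{equation}\label{round}
w\text{ is admissible},\qquad f\leq f_0/2,\qquad S\leq\delta f^2 ,
\end{equation}
and that the impact speeds up to this collision add up to at most $C_Mf_0$.

\medskip\noindent
\emph{Step 1: comparison with a product of projections.} Let $\mathcal U$ be the sum of the impact speeds on $[0,T]$, which is finite by Lemma \ref{L:sum}. By \eqref{law}, a collision of $e$ with impact speed $u$ changes $w$ into $\Pi_ew$, up to an error $C_M(r+\varrho)u$. In a free flight, $w$ varies at a rate at most $C_M|v|^2$. Select finitely many collisions, in such a way that the others have total impact speed at most $\varrho\,\mathcal U$. Let $\hat w$ start from $w_0$, undergo $\Pi_e$ at each selected collision of $e$, and be constant otherwise. Hats will denote the quantities computed from $\hat w$. Projections are $1$-Lipschitz and fix the origin, so
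\[
|w-\hat w|\leq\mathcal E:=C_M\big((r+\varrho)\,\mathcal U+(|\bar v|+1)^2T\big),\qquad|\hat w|\leq|w_0|\leq C_Mf_0 .
\]
Each collision lowers $\sum_ec_e$ by at least $u/4$, whence $\mathcal U\leq C_M(f_0+\mathcal E)$. Since $T\leq M^6\delta f_0$, our choice of the parameters gives
\[
\mathcal U\leq C_Mf_0,\qquad|w-\hat w|\leq\gamma f_0 .
\]
Until the end of Step 3 we rescale time so that $f_0=1$. Lemma \ref{L:ideal} applies to $\hat w$. By (i) and \eqref{inner}, a single projection lowers $\hat f$ by at most $CM^{-3/4}\hat f$.

\medskip\noindent
\emph{Step 2: the velocities.} As long as $\hat f>M^{-4}$, \eqref{outer} and (ii) give
\begin{equation}\label{Sdot}
\dot S=\sum\sigma_ep_e\leq-\frac{\hat f}{CM}\leq-M^{-6}.
\end{equation}
If this lasted through all the collisions of $[0,T]$, then $S$ would be negative just after $T$. So there is a first collision after which $\hat f\leq M^{-4}$, and we stop there. At this point $\frac12M^{-4}\leq f\leq2M^{-4}$. By (i), (iii) and the smallness of $\gamma$, the vector $w$ is admissible.

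\medskip\noindent
\emph{Step 3: the gaps.} For $0\leq k\leq40$, consider the first collision after which $\hat f\leq F_k=2^{-k}M^{-2}$, and let $S^{(k)}$ be the value of $S$ there. By (iii), from the first of these collisions on, each outer pair has already collided, and has kept $\hat p_e\leq0$ since one of its collisions. So the outer gaps are at most $C\gamma T\leq C_M\gamma S_0$.

We claim that, at some moment of the stage between the $k$-th and the $(k+1)$-th of these collisions, all the inner gaps are at most $M^{-1/4}S^{(k)}$. Suppose the contrary, which forces $S^{(k)}>0$. By \eqref{Sdot} the stage lasts at most $CMS^{(k)}/F_k$. By (i), the inner gaps vary at a speed at most $CM^{-3/4}F_k$. We can therefore cut the stage into at most $CM^{1/2}$ time intervals, on each of which some inner gap stays positive. The corresponding $\hat c_e$ is constant on that interval, so by \eqref{inner} $\hat f$ varies there by at most $CM^{-3/4}F_k$. Over the whole stage $\hat f$ then varies by at most $CM^{-1/4}F_k$. But it decreases by at least $F_k/4$, a contradiction.

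As $S$ is non-increasing, we obtain $S^{(k+1)}\leq CM^{-1/4}S^{(k)}+C_M\gamma S_0$. At the stopping collision,
\[
S\leq S^{(40)}\leq(C^{40}M^{-10}+C_M\gamma)S_0\leq M^{-9}S_0\leq\delta f^2 .
\]
This proves \eqref{round}.

\medskip\noindent
\emph{Step 4: iteration.} Take $x=(1+h')\bar x$ and $v=\bar v-h\sum_{e\in E}\sigma_e\nabla g_e(\bar x)$, with $0<h'\ll h^2\ll1$. This state has no contact, and $c=(1+h')h\sigma$. Hence $y=0$, all the $p_e$ are non-positive, and $S<\delta f^2$. So our assumptions hold on a neighbourhood of this state. On any trajectory issued from this neighbourhood we apply \eqref{round} repeatedly. The successive values of $f$ decrease geometrically. The total duration and the total impact speed are therefore $O(h)$. For $h$ small, the condition $|x-\bar x|\leq\varrho$ is never violated, and the limiting state is $\epsilon$-close to $(\bar x,\bar v)$. In this state $S=0$ and $w=0$. \qed

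\subsection{A linkage of seventeen discs}

We now take $d=2$ and identify the plane with $\mathbb C$. Let $\omega=e^{i\pi/3}$. For $\varepsilon\geq0$ small, we place discs at
\begin{equation}\label{linkage}
\begin{gathered}
\sfs Q=0,\qquad\sfs U=e^{i(2\pi/3+\varepsilon)},\qquad\sfs U'=e^{i(\pi/3-\varepsilon)},\qquad\sfs T=\sfs U+\sfs U',\qquad\sfs X=\omega\sfs U,\\
\sfs F=\sfs U+\omega\sfs U',\quad\ \sfs G=\sfs U+\omega^2\sfs U',\quad\ \sfs H=\sfs X+\omega^2\sfs U',\quad\ \sfs J=\sfs X-\sfs U',\quad\ \sfs P=\sfs X-\omega\sfs U' .
\end{gathered}
\end{equation}
We add the mirror images $\sfs X',\sfs F',\sfs G',\sfs H',\sfs J',\sfs P'$, obtained by exchanging $\sfs U$ with $\sfs U'$ and $\omega$ with $\bar\omega$ in these formulas. A last disc $\sfs Z$ touches $\sfs P$ and $\sfs P'$ from below (Figure \ref{F:linkage}). This mechanism is a relative of Sylvester's skew pantograph, and of the deformation of tilings by triangles and rhombi used in \cite{Purb}.

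\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.65cm,y=1.126cm,
 disc/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small}]
\foreach \a in {-1,1}{
\draw (0,0)--(\a,1)--(0,2)--(2*\a,2)--(\a,1)--(3*\a,1)--(2*\a,2);
\draw (\a,1)--(2*\a,0)--(0,0);
\draw (3*\a,1)--(4*\a,0)--(2*\a,0)--(3*\a,-1)--(4*\a,0);
\draw (2*\a,0)--(\a,-1)--(3*\a,-1) (\a,-1)--(0,-2);
\draw[dashed] (3*\a,1)--(2*\a,0) (0,0)--(\a,-1) (-1,\a)--(1,\a);}
\foreach \n/\a/\b in {U/1/1,X/2/0,F/2/2,G/3/1,H/4/0,J/3/-1,P/1/-1}{
\node[disc] at (-\a,\b) {$\mathsf{\n}$};
\node[disc] at (\a,\b) {$\mathsf{\n}'$};}
\foreach \n/\b in {T/2,Q/0,Z/-2}{\node[disc] at (0,\b) {$\mathsf{\n}$};}
\end{tikzpicture}
\caption{The centers at $\varepsilon=0$. The solid lines are contacts for every $\varepsilon$. The six dashed pairs separate when $\varepsilon>0$.}\label{F:linkage}
\end{figure}

For $\varepsilon>0$ there are thirty contacts. The discs $\sfs U$ and $\sfs U'$ touch $\sfs Q$, and each further disc touches two earlier ones, in the following order (with the mirror images inserted before $\sfs Z$):
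\begin{equation}\label{order}
\sfs T(\sfs U,\sfs U'),\ \ \sfs X(\sfs Q,\sfs U),\ \ \sfs F(\sfs U,\sfs T),\ \ \sfs G(\sfs U,\sfs F),\ \ \sfs H(\sfs X,\sfs G),\ \ \sfs J(\sfs X,\sfs H),\ \ \sfs P(\sfs X,\sfs J),\ \ \sfs Z(\sfs P,\sfs P').
\end{equation}
At each step the two new contacts are not parallel. There are also six \emph{special pairs}, whose relative positions are
\begin{equation}\label{special}
\Delta:=\sfs U'-\sfs U=\sfs P'-\sfs P,\qquad\sfs Q-\sfs P=\omega\Delta,\qquad\sfs P'-\sfs Q=\bar\omega\Delta,\qquad\sfs G-\sfs X=\omega^2\Delta,\qquad\sfs X'-\sfs G'=\bar\omega^2\Delta .
\end{equation}
In the configuration \eqref{linkage}, $\Delta=2\sin(\pi/6+\varepsilon)$.

\begin{lemma}[Synchronization]\label{L:sync}
Consider a state whose positions are close to \eqref{linkage}, and in which $g_e=p_e=0$ for the thirty contacts. Then the identities \eqref{special} hold during the whole subsequent free flight.
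\end{lemma}

\begin{proof}
Except for $\sfs Z$, each disc of \eqref{order} completes an equilateral triangle or a rhombus. Its position is therefore $\sfs A+\omega^{\pm1}(\sfs B-\sfs A)$ or $\sfs A+\sfs B-\sfs C$, in terms of earlier discs. The same linear formula, applied to the velocities, solves the two new equations $p_e=0$, and these equations determine the velocity of the disc. Relative to $\sfs Q$, both the positions and the velocities are thus the linear combinations of those of $\sfs U$ and $\sfs U'$ that appear in \eqref{linkage}. This is preserved by the free flight.
\end{proof}

\noindent
The next lemma, proved in Appendix \ref{A:loading}, attaches pistons to the linkage.

\begin{lemma}[Loading of the linkage]\label{L:loading}
There are $c,C>0$ such that, for every small $\varepsilon>0$, the seventeen discs are contained in the finite part of a simply stressed packing with the following properties.
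\begin{itemize}
\item Apart from the contacts and the special pairs, all the distances between centers exceed $1+c$.
\item The velocities obtained by applying $-\partial_\varepsilon$ to the seventeen centers extend to the packing, with $|\bar v_i|\leq C$ for every disc, and $p_e=0$ for every contact.
\end{itemize}
\end{lemma}

\subsection{An open set of initial configurations leading to a triple collision}

\begin{theor}[Failure of Alexander's theorem]\label{T:false}
Let $d=2$. There are $N_0$ and $r_0>0$ such that, for all $N\geq N_0$ and $0<r<r_0$, a non-empty open set of initial data has the following property. Every trajectory issued from this set reaches a state in which three discs are in mutual contact, all three pairs being pre-collisional. Each datum of the set has at least six different trajectories, and none of its trajectories is binary.
\end{theor}

\begin{proof}
Consider the free flight of the packing of Lemma \ref{L:loading}, with the velocities $\bar v$. The special pairs are at distance
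\[
\Delta(t)=2\sin(\pi/6+\varepsilon)-2t\cos(\pi/6+\varepsilon),
\]
which crosses the value $1$ transversally at a time $\bar t=O(\varepsilon)$. We fix $\varepsilon$ so small that all the other separated pairs stay at distance larger than $1+c/2$ until the time $2\bar t$. We then apply Theorem \ref{T:cluster}, which provides $M$ and $r_0$. Let $N_0$ be the number of discs of the truncation $\bar x$. If $N>N_0$, we place the additional discs far away from these and from each other.

We obtain an open set of data, all of whose trajectories reach a state as close as we wish to $(\bar x,\bar v)$, with $g_e=p_e=0$ for all $e\in E$. A free flight follows. By \eqref{free}, no pair of $E$ can end it. By continuity and Lemma \ref{L:sync}, it ends after a time close to $\bar t$, when the six special pairs become pre-collisional together, with a common impact speed $u>0$.

At this moment $\sfs Q,\sfs P,\sfs P'$ form an equilateral triangle of side $1$. They touch no other disc, since their former contacts have relative speeds close to $1$ and have opened. The three pairs can collide in any order. By \eqref{kick} each of them collides exactly once, and the successive impact speeds are
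\[
u,\qquad(1-\kappa/2)\,u,\qquad(1-\kappa/2)^2\,u .
\]
These numbers are distinct, and the three vectors $\nabla g_e$ are independent. By \eqref{law}, the six orders give six different outgoing velocities.
\end{proof}

\begin{remar}
We have not excluded other multiple collisions before the one of Theorem \ref{T:false}. The conclusion holds however they are resolved by rule (a).
\end{remar}

\section{Conclusion and perspective}

For three particles, the two conditions of Zhou and Kadanoff describe exactly the final states of the collapses, and the dynamics is globally well-posed almost everywhere. For a general number of particles, there is no Alexander's theorem valid for all the parameters.

Our counterexample is planar, and its constants $N_0$ and $r_0$ are not explicit. We do not decide whether Alexander's theorem holds for $d\geq3$ and $N\geq4$, outside the range of Theorem \ref{T:elastic}. Since Theorem \ref{T:cluster} holds in every dimension, a counterexample would follow from a simply stressed spatial linkage that synchronizes two collisions of the same ball. In the plane, we leave open the smallest number of discs for which the theorem fails, and whether it fails for every $r<1$ when $N$ is large enough.

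\begin{appendices}

\section{Loading of the linkage}\label{A:loading}

We prove Lemma \ref{L:loading}. We write $[\beta]$ for the unit vector of argument $\beta$ degrees, and $[\beta]^\pm=e^{\pm i\varepsilon}[\beta]$.

\medskip\noindent
\emph{Step 1: positive weights on the thirty contacts.} We choose weights $\sigma$ that are invariant under the mirror symmetry, and we call $\sum_j\sigma_{\{i,j\}}(x_i-x_j)$ the \emph{load} of the disc $i$. We set
\[
\sigma_{\sfs{QX}}=\sigma_{\sfs{XP}}=\sigma_{\sfs{XJ}}=\sigma_{\sfs{TF}}=\sigma_{\sfs{FG}}=1,\qquad\sigma_{\sfs{HJ}}=\varepsilon,\qquad\sigma_{\sfs{UF}}=\sigma_{\sfs{UG}},
\]
and determine the other weights in turn. All the limits are taken as $\varepsilon\to0^+$.
\begin{itemize}
\item From $\sfs Q$, the discs $\sfs U,\sfs X$ lie in the directions $[120]^+,[180]^+$. By symmetry the load vanishes when $\sigma_{\sfs{QU}}=\sin\varepsilon/\sin(\pi/3-\varepsilon)$, which is positive and tends to $0$.
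\item From $\sfs P$, the discs $\sfs X,\sfs J,\sfs Z$ lie in the directions $[120]^-,[180]^-,[300]^+$. The angles between consecutive directions are smaller than $\pi$. So the load vanishes for positive weights $\sigma_{\sfs{PJ}}\to0$ and $\sigma_{\sfs{PZ}}\to1$.
\item From $\sfs X$, the discs $\sfs Q,\sfs U,\sfs H,\sfs J,\sfs P$ lie in the directions $[0]^+,[60]^+,[180]^-,[240]^-,[300]^-$. Since $[0]+2[60]+2[180]+[240]+[300]=0$, the load vanishes for weights $\sigma_{\sfs{XU}}\to2$ and $\sigma_{\sfs{XH}}\to2$.
\item From $\sfs U$, the discs $\sfs T,\sfs F,\sfs G,\sfs X,\sfs Q$ lie in the directions $[60]^-,[120]^-,[180]^-,[240]^+,[300]^+$. The load vanishes when $\sqrt3\,\sigma_{\sfs{UF}}=\sigma_{\sfs{XU}}\sin2\varepsilon+\sigma_{\sfs{QU}}\sin(\pi/3+2\varepsilon)$, which is positive and tends to $0$, and for a suitable $\sigma_{\sfs{UT}}\to2$.
\item From $\sfs G$, the discs $\sfs U,\sfs F,\sfs H$ lie in the directions $[0]^-,[60]^-,[240]^+$. All three have a negative scalar product with $[150]$. For a suitable $\sigma_{\sfs{GH}}\to1$, the load is a positive multiple of $[150]$.
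\end{itemize}
The loads of $\sfs T,\sfs F,\sfs H,\sfs J,\sfs Z$ then tend respectively to
\[
2\sqrt3\,[90],\qquad[120],\qquad2[180]+[240],\qquad[240],\qquad\sqrt3\,[270].
\]
The third vector has an argument of about $199^\circ$. Counting $\sfs G$ and the mirror images, ten discs carry a non-zero load. To each of them we attach an infinite straight chain of discs, called a \emph{spoke}, in the direction of its load. We give to the contacts of the spoke the norm of this load as weight. This defines a positive stress.

\medskip\noindent
\emph{Step 2: the spokes create no other contact.} At $\varepsilon=0$, the convex hull of the seventeen centers has the vertices $\sfs F,\sfs H,\sfs J,\sfs Z,\sfs J',\sfs H',\sfs F'$. Its sides $\sfs F'\sfs F$, $\sfs{FH}$, $\sfs{HJ}$, $\sfs{JZ}$ have the outer normals $[90]$, $[150]$, $[210]$, $[240]$. So each limiting spoke direction is an outer normal of the hull at the point of attachment. For two distinct centers $\xi,\xi'$ with such normals $\nu,\nu'$, and for $s,s'\geq0$, convexity gives
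\[
|\xi+s\nu-\xi'-s'\nu'|^2\geq|\xi-\xi'|^2+|s\nu-s'\nu'|^2 .
\]
This also applies, with $s'=0$, if $\xi'$ carries no spoke. Consecutive spokes make angles between $30^\circ$ and $50^\circ$. So the right-hand side is at least $5/4$ for integers $(s,s')\neq(0,0)$. As the directions are distinct, a uniform clearance persists for small $\varepsilon$.

\medskip\noindent
\emph{Step 3: tying the spokes together.} Number the spokes from $1$ to $10$ in cyclic order. Let $\beta_j$ be the limiting angle between the spokes $j$ and $j+1$, and let $L$ be a large integer. For $j=1,\dots,9$ in turn, we proceed as follows. Take the discs of rank $jL$ on the spokes $j$ and $j+1$. Place a new disc $\sfs N_j$ at distance $\lfloor jL\tan(\beta_j/2)\rfloor$ from both, on the side away from the origin, and join it to both by straight chains. Give these two chains a small positive weight. Attach to $\sfs N_j$ an infinite chain along the outer bisector, with the positive weight that restores its equilibrium. Finally, at each of the two junctions, restore the equilibrium by slightly turning the outer part of the spoke and adjusting its weight. This moves no earlier junction. By choosing the weights of the ties small, we make all the turning angles smaller than $\varepsilon$.

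As $\varepsilon\to0$ and then $L\to\infty$, the figure scaled by $1/L$ converges. The limit consists of ten half-lines from the origin and, in each of nine sectors, of two segments perpendicular to the sides, which meet on the bisector and are continued along it. These pieces do not cross, the unbounded ones have distinct directions, and all the angles at the new junctions are at least $90^\circ$. Together with Step 2, this gives the uniform clearance $c$, for one fixed large $L$ and all small $\varepsilon$. The rays of the packing are the straight ends of the nineteen infinite chains.

\medskip\noindent
\emph{Step 4: uniqueness of the stress.} We have constructed a positive stress. Consider any stress that vanishes on one ray. A stress is constant along a straight chain. At each new junction three pairwise non-parallel chains meet, so if the stress vanishes on one of them, it vanishes on all three. Since the ties connect all the spokes, the stress vanishes outside the thirty contacts. Removing the discs in the reverse of the order \eqref{order}, and then $\sfs U$ and $\sfs U'$, we see that it vanishes on these contacts too. So the packing is simply stressed.

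\medskip\noindent
\emph{Step 5: the velocities.} We give to each spoke the velocity of the disc to which it is attached. We give a common velocity to $\sfs N_j$, to its infinite chain, and to the interior discs of its two finite chains. The conditions $p_e=0$ at the two junctions with the spokes are two linear equations for this velocity. They are uniformly independent, so their solution is bounded uniformly in $\varepsilon$. \qed

\end{appendices}

\end{document}
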